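\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\Bit}{\mathrm{Bit}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Lt}{\mathrm{Lt}}
\newcommand{\Same}{\mathrm{Same}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\NExp}{\textsc{NExpTime}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\phi}{\varphi}

\title{From nesting to towers: the complexity of implication\\ for nested tuple-generating dependencies}
\author{Claude}
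\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolaitis, Pichler, Sallinger and Savenkov showed in 2014 that implication between nested tuple-generating dependencies is decidable, by a procedure of non-elementary cost. We determine the complexity of this problem. It is \Tower-complete, and so is logical equivalence of nested schema mappings.

We also classify both problems at each nesting depth. They are $\Pi^p_2$-complete at depth two and co-$(d-2)$-\NExp-complete at every depth $d\geq 3$. The lower bounds hold when one side is a fixed set of three rules with neither nesting nor existential quantifiers.

Finally, we prove the same lower bounds for deciding whether a nested mapping can be rewritten without nesting.
\end{abstract}

\section{Introduction}

Much of the theory of data exchange is concerned with \emph{schema mappings}, which specify how a source database constrains a target database. The standard language for them is that of source-to-target tuple-generating dependencies (s-t tgds), and a finite set of these is called a \emph{GLAV mapping} \cite{FKMP}. To simplify a mapping, or to compare two of them, one must decide whether a dependency follows from others. For s-t tgds this is a homomorphism test, and it is NP-complete. For the second-order tgds that express compositions of GLAV mappings \cite{FKPT}, logical equivalence is undecidable \cite{FPSS}.

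Between these two languages lie the \emph{nested tgds}, introduced for the Clio system by Fuxman et al.\ \cite{Fuxman} (see also \cite{tCK}). Here the conclusion of a dependency may itself contain dependencies, as in
\[
\forall d\,\Bigl(\mathrm{Dept}(d)\to\exists g\,\bigl(\mathrm{Group}(g)\wedge
\forall e\,(\mathrm{Works}(e,d)\to\mathrm{Member}(e,g))\bigr)\Bigr).
\]
The alternation of quantifiers lets one invented value be shared by arbitrarily many facts.

The systematic study of nested tgds is due to Kolaitis, Pichler, Sallinger and Savenkov \cite{KPSS14,KPSS20}. They proved that implication is decidable, and that one can decide whether a nested mapping is equivalent to a GLAV mapping. Their implication test runs through certain trees, called \emph{patterns}, whose number is non-elementary in the nesting depth. To our knowledge, the complexity of the problem has remained open since, with no elementary algorithm and no lower bound beyond the NP-hardness inherited from s-t tgds. One special case, that of single-function object-creating conjunctive queries, was shown to be NP-complete by Bonifati, Nutt, Torlone and Van den Bussche \cite{BNTV}.

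The usual route to a non-elementary lower bound goes back to Stockmeyer \cite{Stockmeyer}: one writes a number in binary, addresses its bits by smaller numbers, and repeats. This method has been applied to logic on trees \cite{FrickGrohe}, to positive quantification in intuitionistic logic \cite{SUW}, and to the separated and fluted fragments of first-order logic \cite{Voigt,PST}. We use it too, but there is an obstacle. The premises of a nested tgd may not mention its existential variables. Consequently, its negation can assert a fact only about elements that it has itself introduced. About an arbitrary element, it can only deny facts. In particular, it cannot directly require that every element be a well-formed number, or that every bit address of a given number be one.

We therefore allow an element to represent many numbers, or none. All our tests on bits read only the absence of facts, and this makes them correct for \emph{every} number that their arguments represent. The encoding spends one level of nesting for each exponential, which is what is needed to meet the upper bound.

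\section*{Principal contributions}

\subsection*{Implication, depth by depth.}
An s-t tgd has depth one and the example above has depth two.

\begin{theorem}\label{thm:main}
Consider the problem of deciding whether $\Sigma\models\sigma$, where $\Sigma$ is a finite set of nested tgds and $\sigma$ is a nested tgd.
\begin{enumerate}
\item[(i)] For $\sigma$ of depth at most $2$, it is $\Pi^p_2$-complete.
\item[(ii)] For $\sigma$ of depth at most $d$, with $d\geq3$ fixed, it is co-$(d-2)$-\NExp-complete.
\item[(iii)] With no bound on the depth, it is \Tower-complete.
\end{enumerate}
The lower bounds hold over fixed schemas, with $\Sigma$ a fixed set $\Sigma_0$ of three s-t tgds without existential quantifiers.
\end{theorem}

\noindent The lower bounds are the main novelty. For the upper bounds we follow the pattern method of \cite{KPSS14} and keep track of its cost. We include the argument because the exact height of the tower matters.

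\subsection*{Equivalence.}
Two mappings are equivalent when each implies all members of the other, and $\Sigma_0\cup\{\sigma\}$ is equivalent to $\Sigma_0$ exactly when $\Sigma_0\models\sigma$. Hence Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Logical equivalence of finite sets of nested tgds is $\Pi^p_2$-complete at depth $2$, co-$(d-2)$-\NExp-complete at depth $d\geq3$, and \Tower-complete in general.
\end{corollary}

\subsection*{Back to GLAV mappings.}
The same construction shows that it is hard to tell whether nesting is needed at all. For this problem we prove lower bounds only.

\begin{theorem}\label{thm:glav}
Deciding whether a finite set of nested tgds is logically equivalent to some GLAV mapping is $\Pi^p_2$-hard at depth $2$, co-$(d-2)$-\NExp-hard at depth $d\geq3$, and \Tower-hard in general.
\end{theorem}

\noindent Two routine verifications are placed in the appendix.

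\section{Preliminaries}

We work with disjoint relational \emph{source} and \emph{target} schemas, and all instances and structures are finite. The values in a source instance are called \emph{constants}. A target instance may also contain other values, called \emph{nulls}. A \emph{nested tgd} is a first-order sentence of the form
\[
\forall\bar x\,\bigl(\beta\to\exists\bar y\,(\alpha\wedge\sigma_1\wedge\dots\wedge\sigma_r)\bigr),\qquad r\geq0,
\]
where $\alpha$ is a possibly empty conjunction of target atoms, and each $\sigma_i$ is again of this form, except that it may use variables bound further out. The \emph{guard} $\beta$ is a conjunction of source atoms. It contains every variable of $\bar x$ and \emph{only universally quantified variables}. The subformulas of the displayed form are the \emph{parts} of the sentence. They form a tree, whose number of levels is the \emph{depth}. We assume that no variable is bound twice. We write $\Sigma\models\sigma$ if every pair $(I,J)$ of a source and a target instance that satisfies $\Sigma$ also satisfies $\sigma$.

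Put $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. The class $m$-\NExp{} is nondeterministic time $\exp_m(n^{O(1)})$. The class \Tower{} is time $\exp_{e(n)}(1)$ with $e$ elementary, and it is closed under complement \cite{Schmitz}. Hardness for \Tower{} is under elementary reductions. For all other classes it is under polynomial-time many-one reductions. We write $s[j]$ for the coefficient of $2^j$ in the binary expansion of $s$.

A \emph{tiling system} consists of a finite set $C$, an element $\tau_0\in C$ and relations $H,V\subseteq C^2$. It \emph{tiles the $N$-square} if there is a map $\theta:\{0,\dots,N-1\}^2\to C$ with $\theta(0,0)=\tau_0$ such that $(\theta(s,s'),\theta(s+1,s'))\in H$ and $(\theta(s,s'),\theta(s,s'+1))\in V$ whenever these are defined. The standard encoding of Turing machine runs by tilings \cite{BGG,vEB}, with the input word written into the tiles, gives the following.

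\begin{fact}\label{fact:tiling}
For fixed $m\geq1$, it is $m$-\NExp-hard to decide, given a tiling system and $n$ in unary, whether the system tiles the $\exp_m(n)$-square. If $m$ is also part of the input, in unary, then the problem is \Tower-hard.
\end{fact}

\section{New lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in (i) follows from Propositions~\ref{prop:translate} and~\ref{prop:two}. Those in (ii) and (iii) follow from Fact~\ref{fact:tiling} and Propositions~\ref{prop:translate} and~\ref{prop:tiling}, with $m=d-2$ for (ii). The upper bounds are Proposition~\ref{prop:upper}.
\end{proof}

\subsection{One-sided formulas}

We first isolate a logic in which to describe counterexamples. It has one ternary relation symbol $R$ and two sorts of variables. \emph{Witnesses} may only be quantified existentially, and \emph{probes} only universally. The \emph{one-sided formulas} are given by
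\[
\psi::=\top\mid\bot\mid\psi\wedge\psi\mid\psi\vee\psi\mid
\forall\bar y\,(R(\bar z)\to\psi)\mid\exists\bar x\,(\gamma\wedge\psi).
\]
Here $\bar z$ is a triple of variables of either sort that includes the probes $\bar y$, while $\gamma$ is a conjunction of $R$-atoms containing \emph{witnesses only}. The tuples $\bar x$ and $\bar y$ may be empty. Thus any negated atom is one-sided, and so is any atom on witnesses.

The \emph{rank} of a formula is the nesting depth of the construct $\exists\bar x\,(\gamma\wedge\cdot)$, counted even when $\bar x$ is empty. We shall consider formulas $\phi(\bar c)$ whose free variables are a non-empty tuple of witnesses, called \emph{parameters}. Such a formula is \emph{satisfiable} if it holds in some finite structure for some values of $\bar c$.

\begin{proposition}\label{prop:translate}
From a one-sided formula $\phi(\bar c)$ of rank $r$, one can compute in polynomial time a nested tgd $\sigma_\phi$ of depth at most $r+1$ such that $\Sigma_0\models\sigma_\phi$ if and only if $\phi$ is unsatisfiable.
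\end{proposition}

The source schema is $\{D,R,O\}$ and the target schema is $\{O',T\}$. The symbol $D$ is unary, and $D(\bar z)$ abbreviates the conjunction of $D(z)$ over all $z$ in $\bar z$. The set $\Sigma_0$ consists of the universal closures of
\begin{align}
O(a,a_1,a_2)&\to O'(a,a_1,a_2),\label{r1}\\
O(a,a_1,a_2)\wedge R(z_1,z_2,z_3)&\to T(a,z_1,z_2,z_3),\label{r2}\\
O(a,a,a)\wedge D(z_1)\wedge D(z_2)\wedge D(z_3)&\to T(a,z_1,z_2,z_3).\label{r3}
\end{align}
Nested tgds have no disjunction. We simulate it by the familiar device of an extra Boolean argument and a table for ``or'' (cf.\ \cite{GP}). For each one-sided $\psi$ we define a formula $[\psi](a)$, which has a further free variable $f$. It should be read as ``$a=f$, or $\psi$ is false''.
\begin{align*}
[\top](a)&:=O'(a,f,f),\\
[\bot](a)&:=O'(f,f,f),\\
[\psi_1\wedge\psi_2](a)&:=\exists a_1a_2\,\bigl(O'(a,a_1,a_2)\wedge[\psi_1](a_1)\wedge[\psi_2](a_2)\bigr),\\
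[\psi_1\vee\psi_2](a)&:=[\psi_1](a)\wedge[\psi_2](a),\\
[\forall\bar y\,(R(\bar z)\to\psi)](a)&:=\exists\bar y\,\bigl(T(a,\bar z)\wedge[\psi](a)\bigr),\\
[\exists\bar x\,(\gamma\wedge\psi)](a)&:=\forall\bar x\,\bigl(\gamma\wedge D(\bar x)\to[\psi](a)\bigr).
\end{align*}
In the last line, an empty $\bar x$ is replaced by one dummy variable. Now put
\[
\Omega(t,f):=O(t,t,f)\wedge O(t,f,t)\wedge O(f,f,f),\qquad
\sigma_\phi:=\forall t\,f\,\bar c\,\bigl(\Omega(t,f)\wedge D(\bar c)\to[\phi](t)\bigr).
\]
After renaming bound variables, we move each existential quantifier outwards through conjunctions until it reaches the nearest implication. Witnesses are universal in $\sigma_\phi$, so every guard contains only universal variables. Hence $\sigma_\phi$ is a nested tgd of depth at most $r+1$.

\begin{lemma}\label{lem:forward}
Suppose that $(I,J)\models\Sigma_0$, that $I\models\Omega(t,f)$ and that $D^I\neq\emptyset$. Let $\cA$ be the restriction of $R^I$ to the domain $D^I$. For every one-sided $\psi$ and every assignment of its free variables in $\cA$,
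\begin{enumerate}
\item[(a)] $(I,J)\models[\psi](f)$; and
\item[(b)] if $\psi$ is false in $\cA$, then $(I,J)\models[\psi](t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are by induction on $\psi$. By \eqref{r1}, the three triples of $\Omega(t,f)$ belong to $O'$. This deals with $\top$ and $\bot$, and disjunctions are immediate.

For (a), at a conjunction take $a_1=a_2=f$. At $\forall\bar y$, choose any values in $D^I$ and use \eqref{r3}. At $\exists\bar x$, every tuple that satisfies the guard lies in $D^I$, so the inductive hypothesis applies to it.

For (b), at a conjunction give $t$ to a false conjunct and $f$ to the other, using (a) for the latter. At $\forall\bar y$, choose values that make $R(\bar z)$ true and the inner formula false, and use \eqref{r2}. At $\exists\bar x$, every tuple that satisfies the guard satisfies $\gamma$ in $\cA$, so it makes the inner formula false.
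\end{proof}

Conversely, let $\cA$ be a structure with domain $A$, and let $t,f$ be two new values. Define $I_\cA$ and $J_\cA$ by
\[
D=A,\quad R=R^\cA,\quad O=O'=\{(t,t,f),(t,f,t),(f,f,f)\},\quad
T=(\{t\}\times R^\cA)\cup(\{f\}\times A^3).
\]
This pair satisfies $\Sigma_0$.

\begin{lemma}\label{lem:backward}
Let $(I,J)$ be $(I_\cA,J_\cA)$, possibly with additional facts over other relation symbols. If $\psi$ is true in $\cA$ under some assignment, then $[\psi](t)$ is false in $(I,J)$ under that assignment.
\end{lemma}
\begin{proof}
We use induction on $\psi$. For $\top$, note that $(t,f,f)\notin O'$, and the case of $\bot$ is vacuous. For a conjunction, $O'(t,a_1,a_2)$ forces one of $a_1,a_2$ to be $t$, and the corresponding conjunct is true. For a disjunction, apply the hypothesis to a true disjunct. For $\forall\bar y$, the atom $T(t,\bar z)$ forces $\bar y$ to lie in $A$ and $R(\bar z)$ to hold, so the inner formula is true. For $\exists\bar x$, the witnesses in $\cA$ satisfy the guard and make the inner formula true.
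\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:translate}]
If $\phi$ is unsatisfiable, then Lemma~\ref{lem:forward}(b) applies to every tuple satisfying the outermost guard of $\sigma_\phi$, in every model of $\Sigma_0$. If $\phi$ holds in $\cA$, then $(I_\cA,J_\cA)$ violates $\sigma_\phi$ by Lemma~\ref{lem:backward}.
\end{proof}

Rank one already reaches the second level of the polynomial hierarchy. The proof is in the appendix.

\begin{proposition}\label{prop:two}
Satisfiability of one-sided formulas of rank at most one is $\Sigma^p_2$-hard.
\end{proposition}

\subsection{Elements with many values}

Fix $m,n\geq1$ and put $N_i=\exp_i(n)$. We use parameters $e_0,e_1$, $\ell_1,\dots,\ell_m$ and $p_0,\dots,p_{n-1}$, and we write
\[
E_b(u,z):=R(e_b,u,z),\qquad L_i(u):=R(\ell_i,u,u).
\]
Consider any structure, with any values for the parameters. At level $0$, the element $p_j$ \emph{represents} $j$. At level $i+1$, an element $u$ \emph{represents} a number $s<N_{i+1}$ if, for every $j<N_i$, we have $E_{s[j]}(u,z)$ for some $z$ that represents $j$ at level $i$. An element may represent several numbers at one level, or none. The structure is \emph{$i$-full} if, for each $1\leq k\leq i$, every number below $N_k$ is represented at level $k$ by some element satisfying $L_k$. In particular, every structure is $0$-full.

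We now define formulas by induction on the level. Level $0$ is treated syntactically. The expressions $\forall^0q\,\psi(q)$ and $\exists^0q\,\psi(q)$ stand for the conjunction and the disjunction of $\psi(p_0),\dots,\psi(p_{n-1})$, and the symbol $p_j$ is always given the value $j$. The formulas $\Eq_0(p_j,p_k)$ and $\Lt_0(p_j,p_k)$ are $\top$ or $\bot$ according to whether $j=k$ and $j<k$, respectively. At level $1$ we put, for $b\in\{0,1\}$,
\[
\Bit^b_1(u,p_j):=\neg E_{1-b}(u,p_j),\qquad
\Num_1(x):=\bigwedge_{j<n}\bigl(E_0(x,p_j)\vee E_1(x,p_j)\bigr).
\]
For $i\geq1$ we put
\begin{align*}
\forall^iy\,\psi&:=\forall y\,(L_i(y)\to\psi),\\
\exists^ix\,\psi&:=\exists x\,\bigl(L_i(x)\wedge(\Num_i(x)\wedge\psi)\bigr),\\
\Bit^b_{i+1}(u,q)&:=\forall z\,\bigl(E_{1-b}(u,z)\to\Lt_i(z,q)\vee\Lt_i(q,z)\bigr),\\
\Num_{i+1}(x)&:=\forall^iy\bigvee_{b}\exists x'\,\bigl(E_b(x,x')\wedge(\Num_i(x')\wedge\Eq_i(x',y))\bigr).
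\end{align*}
The comparisons are defined, again for $i\geq1$, by
\begin{align*}
\Same_i(u,v,q)&:=\bigvee_b\bigl(\Bit^b_i(u,q)\wedge\Bit^b_i(v,q)\bigr),\\
\Eq_i(u,v)&:=\forall^{i-1}q\ \Same_i(u,v,q),\\
\Lt_i(u,v)&:=\exists^{i-1}p\,\Bigl(\Bit^0_i(u,p)\wedge\Bit^1_i(v,p)\\
&\hspace{6em}\wedge\forall^{i-1}q\,\bigl(\Lt_{i-1}(q,p)\vee\Eq_{i-1}(q,p)\vee\Same_i(u,v,q)\bigr)\Bigr).
\end{align*}
Finally, the following formula says that some number is present and that any one bit of a number can be overwritten:
\[
\All_i:=(\exists^ix\,\top)\wedge
\forall^iy\,\forall^{i-1}p\bigwedge_b\exists^ix\,\Bigl(\Bit^b_i(x,p)\wedge
\forall^{i-1}q\,\bigl(\Eq_{i-1}(q,p)\vee\Same_i(x,y,q)\bigr)\Bigr).
\]

The arguments of $\Bit^b_i$, $\Same_i$, $\Eq_i$ and $\Lt_i$ never occur in a conjunction $\gamma$, so they may be of either sort. The formula $\Num_i$ is applied only to witnesses. Hence all these formulas are one-sided. A simultaneous induction bounds their ranks as follows.
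\begin{center}
\begin{tabular}{l|c|c|c}
formula & $\Bit^b_i$, $\Same_i$, $\Eq_i$ & $\Num_i$, $\Lt_i$ & $\All_i$\\ \hline
rank at most & $i-1$ & $i$ & $i+1$
\end{tabular}
\end{center}
The formulas of level $1$ have length polynomial in $n$, and each formula of a later level uses boundedly many copies of those of the preceding level. So the length at level $i$ is $2^{O(i)}n^{O(1)}$.

The next lemma is the heart of the construction. It holds for every choice of represented numbers, and it makes no assumption about the other facts in the structure.

\begin{lemma}\label{lem:sound}
Let $1\leq i\leq m$, and let $\cA$ be $(i-1)$-full. Suppose that $u$ and $v$ represent $s$ and $s'$ at level $i$, and that $q$ represents $j$ at level $i-1$. Then the following hold in $\cA$.
\begin{enumerate}
\item[(a)] $\Bit^b_i(u,q)$ implies $s[j]=b$. Hence $\Same_i(u,v,q)$ implies $s[j]=s'[j]$.
\item[(b)] $\Eq_i(u,v)$ implies $s=s'$.
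\item[(c)] $\Lt_i(u,v)$ implies $s<s'$.
\end{enumerate}
Moreover, in any $(i-1)$-full $\cA$,
\begin{enumerate}
\item[(d)] $\Num_i(x)$ implies that $x$ represents some number at level $i$; and
\item[(e)] $\All_i$ implies that $\cA$ is $i$-full.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$. At level $0$, the analogues of (b) and (c) hold by definition. By fullness, a quantifier $\forall^{i-1}$ can be instantiated with a representative of any $k<N_{i-1}$. By (d) at level $i-1$, or by definition if $i=1$, the element supplied by $\exists^{i-1}$ represents some number.

(a) Suppose that $s[j]=1-b$. Then $E_{1-b}(u,z)$ holds for some $z$ representing $j$. If $i=1$, then $z=p_j$, which contradicts $\Bit^b_1(u,p_j)$. If $i>1$, then $\Bit^b_i(u,q)$ yields $\Lt_{i-1}(z,q)$ or $\Lt_{i-1}(q,z)$. By (c) at level $i-1$, either one gives $j<j$.

(b) Instantiate the quantifier with a representative of each $k<N_{i-1}$ and apply (a).

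(c) Let the element $p$ supplied by $\exists^{i-1}$ represent $k$. By (a), $s[k]=0$ and $s'[k]=1$. For $k<k'<N_{i-1}$, instantiate $\forall^{i-1}q$ with a representative of $k'$. Both $\Lt_{i-1}(q,p)$ and $\Eq_{i-1}(q,p)$ fail, by induction. So $\Same_i(u,v,q)$ holds and $s[k']=s'[k']$. Thus $s<s'$.

(d) This is immediate for $i=1$. For $i>1$ and each $k<N_{i-1}$, instantiate $y$ with a representative of $k$. We obtain a bit $b_k$ and an element $x'$ with $E_{b_k}(x,x')$, $\Num_{i-1}(x')$ and $\Eq_{i-1}(x',y)$. By induction, $x'$ represents some number, and that number is $k$. So $x$ represents $\sum_k b_k2^k$.

(e) Let $S$ be the set of numbers represented at level $i$ by elements satisfying $L_i$. It is non-empty by the first conjunct and (d). Let $r\in S$, $k<N_{i-1}$ and $b\in\{0,1\}$. Instantiate $y$ and $p$ with representatives of $r$ and $k$. The resulting element $x$ satisfies $L_i$, and it represents at least one number by (d). Let $r'$ be any such number. By (a), $r'[k]=b$. If $q$ represents $k'\neq k$, then $\Eq_{i-1}(q,p)$ fails, so $\Same_i(x,y,q)$ holds and $r'[k']=r[k']$. Thus $S$ is closed under overwriting one bit, and it contains every number below $N_i$.
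\end{proof}

For the opposite direction a single structure is enough. The \emph{standard structure} has an element $\langle i,s\rangle$ for each $0\leq i\leq m$ and $s<N_i$. We interpret $p_j$ as $\langle0,j\rangle$, and all other parameters as distinct new elements. Its facts are
\[
L_i(\langle i,s\rangle)\quad\text{and}\quad E_{s[j]}(\langle i,s\rangle,\langle i-1,j\rangle)
\qquad(1\leq i\leq m,\ s<N_i,\ j<N_{i-1}).
\]

\begin{lemma}\label{lem:complete}
In the standard structure, the following hold for $1\leq i\leq m$, with $u=\langle i,s\rangle$, $v=\langle i,s'\rangle$ and $q=\langle i-1,j\rangle$: the formulas $\Bit^{s[j]}_i(u,q)$, $\Num_i(u)$ and $\All_i$; the formula $\Eq_i(u,v)$ if $s=s'$; and the formula $\Lt_i(u,v)$ if $s<s'$. This remains true after adding new elements, and facts whose first argument is a new element.
\end{lemma}

\noindent The proof is in the appendix.

\subsection{Tilings}

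\begin{proposition}\label{prop:tiling}
Given a tiling system $(C,\tau_0,H,V)$ and $m,n\geq1$, one can compute in time $2^{O(m)}(n+|C|)^{O(1)}$ a one-sided formula of rank at most $m+1$ that is satisfiable if and only if the system tiles the $\exp_m(n)$-square.
\end{proposition}
\begin{proof}
Add a parameter $\tau$ for each tile, and put
\begin{align*}
\Ne(u,v)&:=\Lt_m(u,v)\vee\Lt_m(v,u),\\
\Far(u,v)&:=\Lt_m(v,u)\vee\Eq_m(u,v)\vee\exists^mx\,\bigl(\Lt_m(u,x)\wedge\Lt_m(x,v)\bigr),\\
\Pos(u)&:=\exists^mx\,\Lt_m(x,u).
\end{align*}
Suppose that $u,v$ represent $s,s'$ at level $m$ in an $m$-full structure. By Lemma~\ref{lem:sound}, these three formulas imply $s\neq s'$, $s'\neq s+1$ and $s>0$, respectively. By Lemma~\ref{lem:complete}, the converse implications hold for $u=\langle m,s\rangle$ and $v=\langle m,s'\rangle$ in the standard structure.

Let $\phi$ be the conjunction of $\All_1,\dots,\All_m$, of the formula
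\begin{equation}\label{cover}
\forall^my\,\forall^my'\bigvee_{\tau\in C}\exists xx'\,\Bigl(R(\tau,x,x')\wedge
\bigl(\Num_m(x)\wedge\Num_m(x')\wedge\Eq_m(x,y)\wedge\Eq_m(x',y')\bigr)\Bigr),
\end{equation}
and of the formulas
\begin{align}
&\forall y_1y_2\,\bigl(R(\tau,y_1,y_2)\to\Pos(y_1)\vee\Pos(y_2)\bigr),\label{corner}\\
&\forall y_1y_2\,\Bigl(R(\tau,y_1,y_2)\to\forall y_3y_4\,\bigl(R(\tau',y_3,y_4)\to\Far(y_1,y_3)\vee\Ne(y_2,y_4)\bigr)\Bigr),\label{hor}\\
&\forall y_1y_2\,\Bigl(R(\tau,y_1,y_2)\to\forall y_3y_4\,\bigl(R(\tau',y_3,y_4)\to\Ne(y_1,y_3)\vee\Far(y_2,y_4)\bigr)\Bigr).\label{ver}
\end{align}
Here \eqref{corner} is included for each $\tau\neq\tau_0$, \eqref{hor} for each $(\tau,\tau')\notin H$, and \eqref{ver} for each $(\tau,\tau')\notin V$. The formula $\phi$ is one-sided. Its rank is at most $m+1$, since each new existential block encloses only formulas of rank at most $m$. The time bound follows from the length estimate above.

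Suppose that $\phi$ holds in $\cA$. By Lemma~\ref{lem:sound}(e) and induction, $\cA$ is $m$-full. For $s,s'<N_m$, instantiate \eqref{cover} with representatives of $s$ and $s'$. By Lemma~\ref{lem:sound}(b) and (d), we obtain a tile $\tau$ and a fact $R(\tau,x,x')$ in which $x$ represents $s$ and $x'$ represents $s'$. Choose one such tile and fact, and put $\theta(s,s')=\tau$.

If $\theta(0,0)\neq\tau_0$, then \eqref{corner}, applied to the chosen fact, gives $0>0$. If $(\theta(s,s'),\theta(s+1,s'))\notin H$, then \eqref{hor}, applied to the two chosen facts, gives $s+1\neq s+1$ or $s'\neq s'$. The vertical condition follows from \eqref{ver} in the same way. So $\theta$ is a tiling.

Conversely, let $\theta$ be a tiling. Extend the standard structure by the tiles, as new elements, and by the facts $R(\theta(s,s'),\langle m,s\rangle,\langle m,s'\rangle)$. Lemma~\ref{lem:complete} gives each $\All_i$, and it gives \eqref{cover} with $x=y$ and $x'=y'$. A tile other than $\tau_0$ does not occur at the origin, and a forbidden pair does not occur in the corresponding adjacent positions. So \eqref{corner}--\eqref{ver} hold as well.
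\end{proof}

The construction also bounds the size of counterexamples from below, with no complexity-theoretic assumption.

\begin{corollary}\label{cor:size}
For fixed $d\geq3$ and every $n\geq1$, there is a nested tgd $\sigma$ of depth at most $d$ and length $n^{O(1)}$ such that $\Sigma_0\not\models\sigma$, but the source instance of every counterexample has at least $\exp_{d-2}(n)$ constants.
\end{corollary}
\begin{proof}
Take $m=d-2$, $\phi=\All_1\wedge\dots\wedge\All_m$ and $\sigma=\sigma_\phi$. The formula $\phi$ is satisfiable by Lemma~\ref{lem:complete}. By Lemma~\ref{lem:forward}(b), a counterexample $(I,J)$ yields a model of $\phi$ with domain $D^I$. For $r<N_m$, apply the proof of Lemma~\ref{lem:sound}(e) at level $m$ with $k=0$ and $b=r[0]$. It produces an element that represents $r$ and no other number. So $|D^I|\geq N_m$.
\end{proof}

\section{Patterns and the upper bounds}\label{sec:upper}

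Throughout this section, $\Sigma$ and $\sigma$ have total length $\ell$. Patterns, and the idea of bounding the number of identical sibling subtrees, come from \cite{KPSS14}.

A \emph{match} of a part $\pi$ in a source instance $I$ is an assignment to the universal variables of $\pi$ and of the parts above it that satisfies all their guards. For each part $\pi$ of a member of $\Sigma$, each match $\mu$ of $\pi$, and each existential variable $y$ bound by $\pi$, introduce a null $y[\mu]$. The \emph{chase} $\ch(I)$ consists of the target atoms of all these parts, instantiated at all their matches $\mu$. Here $x$ becomes $\mu(x)$, and $y$ becomes $y[\mu']$, where $\mu'$ is the restriction of $\mu$ to a match of the part that binds $y$. We use three properties.
\begin{enumerate}
\item[(C1)] $(I,\ch(I))\models\Sigma$, and $I'\subseteq I$ implies $\ch(I')\subseteq\ch(I)$.
\item[(C2)] If $(I,J)\models\Sigma$, then any homomorphism $g:I'\to I$ extends to a homomorphism $\ch(I')\to J$. Indeed, choose witnesses in $J$ for all matches in $I$, from the top down, and send $y[\mu]$ to the witness for $y$ at $g\circ\mu$.
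\item[(C3)] An automorphism $g$ of $I$ extends to an automorphism of $\ch(I)$, by $y[\mu]\mapsto y[g\circ\mu]$.
\end{enumerate}
A constant \emph{mentions} itself, and the null $y[\mu]$ mentions the constants in the range of $\mu$. So each value mentions at most $\ell$ constants.

A \emph{pattern} is a finite rooted tree $P$ labelled by parts of $\sigma$. The root is labelled by $\sigma$, and the label of a child is a part immediately below the label of its parent. Each node receives a fresh constant for every universal variable bound by its label, and a fresh \emph{unknown} for every existential one. Variables bound further out refer to the appropriate ancestor. Instantiating the guards at all nodes gives a source instance $I_P$, and instantiating the target atoms gives a set $J_P$ of atoms with unknowns. We call $P$ \emph{solvable} if the unknowns can be assigned constants of $I_P$ or nulls $y[\mu]$ over $I_P$ so that $J_P$ becomes a subset of $\ch(I_P)$.

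\begin{lemma}\label{lem:patterns}
If $P$ is not solvable, then $(I_P,\ch(I_P))$ violates $\sigma$. If all patterns are solvable, then $\Sigma\models\sigma$.
\end{lemma}
\begin{proof}
If $(I_P,\ch(I_P))\models\sigma$, then choosing witnesses down the tree solves $P$.

Now suppose that all patterns are solvable. Let $(I,J)\models\Sigma$, and let $\mu_0$ be a match in $I$ of the outermost part of $\sigma$. The pairs $(\pi,\mu)$, where $\pi$ is a part of $\sigma$ and $\mu$ is a match of $\pi$ extending $\mu_0$, form a pattern $P$ under restriction. Sending each fresh constant to the value it stands for is a homomorphism $I_P\to I$. Extend it by (C2) and compose with a solution of $P$. This assigns to each node values for its existential variables so that all instantiated target atoms lie in $J$. Every match extending $\mu_0$ is a node, so these values witness $\sigma$ at $\mu_0$.
\end{proof}

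\begin{lemma}\label{lem:clone}
Let $k=\ell^2+1$. In an unsolvable pattern of least size, no node has more than $k$ children with isomorphic labelled subtrees.
\end{lemma}
\begin{proof}
Suppose that a node $v$ of such a pattern $P$ has $k+1$ isomorphic child subtrees. Remove one of them, $S'$. The remaining pattern has a solution $h$. There are at most $\ell$ unknowns at $v$ and its ancestors, and their values under $h$ mention at most $\ell^2$ constants. So, for one of the other $k$ copies, say $S$, none of the constants created in $S$ is mentioned by these values.

Exchanging $S$ and $S'$ gives an automorphism $g$ of $I_P$. By (C3) it extends to $\ch(I_P)$, and it fixes the values of the unknowns at $v$ and its ancestors. To each unknown of $S'$ assign $g(h(y))$, where $y$ is the corresponding unknown of $S$. The atoms contributed by $S'$ then become the images under $g$ of those contributed by $S$. By (C1) they lie in $\ch(I_P)$, as do all the other atoms. So $P$ is solvable, a contradiction.
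\end{proof}

\begin{proposition}\label{prop:upper}
The upper bounds of Theorem~\ref{thm:main} hold.
\end{proposition}
\begin{proof}
Consider trees labelled by parts of $\sigma$ that have at most $h$ levels and obey the bound in Lemma~\ref{lem:clone}. Let $t_h$ be their number up to isomorphism, and $s_h$ their largest size. Then
\[
t_1\leq\ell,\qquad s_1=1,\qquad t_{h+1}\leq\ell\,(k+1)^{t_h},\qquad s_{h+1}\leq1+k\,t_h\,s_h.
\]
For fixed $d\geq2$ this gives $t_{d-1},s_d\leq\exp_{d-2}(\ell^{O(1)})$. Uniformly in $d$, it gives $s_d\leq\exp_{O(d)}(\ell)$. By (C1) and Lemmas~\ref{lem:patterns} and~\ref{lem:clone}, $\Sigma\not\models\sigma$ exactly when some pattern with at most $s_d$ nodes is unsolvable.

For $d=2$, guess such a pattern, which has polynomial size. Its solvability is in NP: guess the values of the unknowns and, for each atom, a part and a match that produce it. So non-implication is in $\Sigma^p_2$.

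For $d\geq3$, guess a pattern $P$ with at most $s_d$ nodes and test whether $(I_P,\ch(I_P))$ violates $\sigma$. If $M\geq2$ bounds the number of constants, then the chase has at most $\ell M^\ell$ facts and at most $\ell M^\ell$ nulls. Since $\sigma$ has at most $\ell$ variables, the test takes time $M^{O(\ell^2)}$. We may take $M=\ell s_d$, and then this is $\exp_{d-2}(\ell^{O(1)})$ because $d\geq3$.

In general $d\leq\ell$, and trying all these patterns takes deterministic time $\exp_{O(\ell)}(\ell)$.
\end{proof}

\section{Back to GLAV mappings}

We attach to $\sigma_\phi$ a requirement that one value be shared by an unbounded set of facts. It will be redundant exactly when $\phi$ is unsatisfiable.

\begin{proof}[Proof of Theorem~\ref{thm:glav}]
Add unary source symbols $G,Q$ and a ternary target symbol $U$. Let $\Sigma_1$ be $\Sigma_0$ together with the rule $G(a)\wedge Q(z)\to U(a,a,z)$. For a one-sided formula $\phi(\bar c)$ of rank $r\geq1$, put
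\[
\sigma'_\phi:=\forall t\,f\,\bar c\,\Bigl(\Omega(t,f)\wedge G(t)\wedge D(\bar c)\to
\exists w\,a\,\bigl([\phi](a)\wedge\forall z\,(Q(z)\to U(w,a,z))\bigr)\Bigr).
\]
As before, this is a nested tgd of depth at most $r+1$. By Fact~\ref{fact:tiling} and Propositions~\ref{prop:two} and~\ref{prop:tiling}, it suffices to show that $\Sigma_1\cup\{\sigma'_\phi\}$ is equivalent to a GLAV mapping exactly when $\phi$ is unsatisfiable.

If $\phi$ is unsatisfiable, then by Lemma~\ref{lem:forward}(b) the choice $w=a=t$ works in every model of $\Sigma_1$. So the mapping is equivalent to $\Sigma_1$.

Now let $\phi$ hold in $\cA$, and suppose that the mapping is equivalent to a GLAV mapping $\Gamma$. Choose $N$ larger than the number of atoms in any guard of $\Gamma$. With new values $z_i$ and $w_i$ for $1\leq i\leq N$, put
\begin{align*}
I&:=I_\cA\cup\{G(t)\}\cup\{Q(z_j):1\leq j\leq N\},\\
J&:=J_\cA\cup\{U(t,t,z_j):1\leq j\leq N\}\cup\{U(w_i,f,z_j):i\neq j\}.
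\end{align*}
The only pair $(w,a)$ with $U(w,a,z_j)$ for all $j$ is $(t,t)$. By Lemma~\ref{lem:backward}, $[\phi](t)$ fails at the parameters that satisfy $\phi$. So $(I,J)$ violates $\sigma'_\phi$, and hence violates $\Gamma$. The facts that match the guard of a violated rule form an instance $I'\subseteq I$, with fewer than $N$ facts, such that $(I',J)\not\models\Gamma$.

Some fact $Q(z_i)$ is missing from $I'$. The pair $(I',J)$ satisfies $\Sigma_1$, since $(I,J)$ does. Any match in $I'$ of the outermost part of $\sigma'_\phi$ sends the variables $t,f$ to the values $t,f$. For such a match, the choice $w=w_i$, $a=f$ works by Lemma~\ref{lem:forward}(a). Thus $(I',J)$ satisfies $\Sigma_1\cup\{\sigma'_\phi\}$ but not $\Gamma$, a contradiction.
\end{proof}

\section{Conclusion}

Beyond depth two, each level of nesting in the implied dependency costs exactly one exponential, while nesting in the premises $\Sigma$ does not change the complexity class. By Corollary~\ref{cor:size}, the non-elementary size of the patterns in \cite{KPSS14} cannot be avoided by searching for counterexamples of another shape.

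Equivalence to a GLAV mapping is decidable \cite{KPSS14}, but we have not matched our lower bounds for it.

\begin{question}
For $d\geq3$, is equivalence of a nested mapping of depth $d$ to some GLAV mapping in co-$(d-2)$-\NExp?
\end{question}

Our guards refer freely to parameters bound by the outermost part. Mappings between hierarchical schemas are often more local than this.

\begin{question}
What is the complexity of implication when each guard may use only the variables bound by its own part and by the part immediately above it?
\end{question}

\appendix

\section*{Material omitted from \S~\ref{sec:lower}}

\noindent\textbf{Proposition~\ref{prop:two}.}
Satisfiability of one-sided formulas of rank at most one is $\Sigma^p_2$-hard.

\begin{proof}
We reduce from the truth of $\exists X_1\dots X_n\,\forall Y_1\dots Y_k\,F$, where $F$ is a Boolean formula in disjunctive normal form. Use parameters $e_0,e_1,\ell_1,p_1,\dots,p_n$ and probes $y_1,\dots,y_k$. Associate $p_j$ with $X_j$ and $y_j$ with $Y_j$. Obtain $F^*$ from $F$ by replacing each literal ``$Z$ has value $b$'' with $\neg E_{1-b}(z,z)$, where $z$ is associated with $Z$. The formula
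\[
\bigwedge_{b}\bigl(L_1(e_b)\wedge E_b(e_b,e_b)\bigr)\ \wedge\
\bigwedge_{j}\bigl(E_0(p_j,p_j)\vee E_1(p_j,p_j)\bigr)\ \wedge\
\forall^1y_1\dots\forall^1y_k\,F^*
\]
is one-sided and has rank one.

Given a model, assign to $X_j$ a value $b$ with $E_b(p_j,p_j)$. For any assignment to $Y_1,\dots,Y_k$, instantiate $y_j$ with $e_b$, where $b$ is the value of $Y_j$. Now $E_b(z,z)$ holds whenever $Z$ has value $b$. So the truth of a replaced literal implies the truth of the original literal, and $F$ holds.

Conversely, suppose that an assignment to $X_1,\dots,X_n$ makes $F$ true for all values of $Y_1,\dots,Y_k$. Take the parameters to be distinct elements. Include just the facts of the first conjunct, and $E_b(p_j,p_j)$ where $b$ is the value of $X_j$. The probes then range over $\{e_0,e_1\}$, and each replaced literal has the same truth value as the original. So this structure is a model.
\end{proof}

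\noindent\textbf{Lemma~\ref{lem:complete}.}
In the standard structure, $\Bit^b_i$, $\Eq_i$ and $\Lt_i$ hold whenever the corresponding statements about numbers are true, $\Num_i$ holds at every $\langle i,s\rangle$, and $\All_i$ holds. The same is true after adding new elements, and facts whose first argument is a new element.

\begin{proof}
The permitted additions do not change $E_0$, $E_1$ or any $L_i$. So $\forall^i$ ranges exactly over the elements $\langle i,s\rangle$. We use induction on $i$, with $u$, $v$ and $q$ as in the statement in \S~\ref{sec:lower}.

Let $b=s[j]$. Every $z$ with $E_{1-b}(u,z)$ has the form $\langle i-1,j'\rangle$ with $j'\neq j$. This gives $\Bit^b_i(u,q)$, directly if $i=1$, and by the inductive hypothesis for $\Lt_{i-1}$ otherwise. Hence $\Same_i(u,v,q)$ holds when $s[j]=s'[j]$, and $\Eq_i(u,v)$ holds when $s=s'$.

The formula $\Num_1(u)$ is immediate. For $\Num_i(u)$ with $i>1$, answer $y=\langle i-1,j\rangle$ with $b=s[j]$ and $x'=y$. For $\Lt_i(u,v)$ with $s<s'$, take $p=\langle i-1,k\rangle$, where $k$ is the highest position at which $s$ and $s'$ differ. A position below, equal to or above $k$ satisfies the first, second or third disjunct, respectively.

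Finally, the first conjunct of $\All_i$ is witnessed by $\langle i,0\rangle$. In the second, answer $y=\langle i,s\rangle$, $p=\langle i-1,k\rangle$ and $b$ with $x=\langle i,r\rangle$, where $r$ is obtained from $s$ by setting bit $k$ to $b$.
\end{proof}

\end{document}
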